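\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bPhi}{\bar{\Phi}}
\begin{document}

\title{Malliavin calculus and Gaussian tail bounds:\\ a short proof of a theorem of Viens}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Malliavin differentiable random variable and let $G:=\langle DX;-DL^{-1}X\rangle$. Viens showed that comparing $G$ with $1$, from either side, leads to a comparison of $\Prob[X>z]$ with the normal tail. We derive his upper and lower bounds from one identity, which is proved by a single integration by parts. The argument needs no density for $X$, no differential inequality, and no remainder estimate. It also improves the constants, removes a moment assumption, and gives the best possible tail bound under the condition $G\leq1$.
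\end{abstract}

\textbf{AMS MSC codes:} primary 60H07; secondary 60E15, 60G15

\section{Introduction}

\subsection{Background and context}

Nourdin and Peccati \cite{NP} linked Stein's method to the Malliavin calculus through the formula $\E[Xh(X)]=\E[Gh'(X)]$, in which $X$ is centered and
\[
G:=\langle DX;-DL^{-1}X\rangle .
\]
A standard normal variable of the first chaos has $G=1$. Viens \cite{V} proved that each of the conditions $G\geq1$ and $G\leq1$ gives a one-sided Gaussian comparison for the tail of $X$. His main result is \cite[Theorem 1.3]{V}, which rests largely on \cite[Theorem 4.1]{V}; we use the numbering of the January 2009 arXiv version. Our purpose is to give a short proof of both.

Two methods are in use for such bounds. The first, that of \cite{V}, solves Stein's equation \cite{Stein} for an indicator function, studies both branches of the solution, and estimates a remainder term. This gives an integral inequality for the tail, from which the explicit lower bounds must then be extracted. Eden and Viens \cite{EV} extended this method to Pearson laws.

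The second method is due to Nourdin and Viens \cite{NV}. One shows or assumes that $X$ has a density, and then integrates a differential inequality for the truncated mean $m(z):=\E[X\one_{X>z}]$, which is also the unnormalized zero-bias density of \cite{GR}. Saumard \cite{Sau} developed this approach for general Stein kernels, and obtained upper bounds of Mills type by building on Bobkov, G\"otze and Houdr\'e \cite{BGH}. The outcome is a comparison of $m(z)$ with $\frac12\E|X|\,e^{-z^2/2}$. To reach the universal constants of \cite{V} in this way, one must still estimate $\E|X|$.

Our proof takes one ingredient from each method. From the second we take the function $m$. From the first we take the test function: up to an affine normalization, it is the truncated left branch of Stein's solution, which appears in Step 2 of the proof of \cite[Theorem 4.1]{V}. The new point is that this function should be used alone, without Stein's equation or the right branch. It then yields an exact relation between $\Prob[X>z]$ and $m(z)$, which already contains the correct constants and serves for both directions. We have not found this argument in the literature.

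\subsection{Summary of results}

Let $Z$ be a standard normal variable, with density $\varphi$, distribution function $\Phi$, and tail $\bPhi=1-\Phi$. For $z>0$ let
\[
B(z):=\frac{\varphi(z)}{\varphi(z)+z\Phi(z)} .
\]

\begin{theorem}\label{main}
Let $X\in\mathbf{D}^{1,2}$ be centered. All hypotheses below are meant almost surely.
\begin{enumerate}
\item If $G\geq1$, then $Var[X]\geq1$.
\item If $G\geq1$, then $\limsup_{z\to\infty}\Prob[X>z]/\bPhi(z)\geq1$.
\item If $G\geq1$, and $G\leq c'X^2$ on $\{X\geq z_0\}$ for some $c',z_0>0$, then for all $z\geq z_0$,
\[
\Prob[X>z]\geq\frac{B(z)}{1+c'}\geq\frac{\bPhi(z)}{1+c'} .
\]
\item If $G\leq1$, then for all $z>0$,
\[
\Prob[X>z]\leq B(z)\leq\Big(1+\frac1{z^2}\Big)\bPhi(z).
\]
\item If $\|DX\|\leq1$, then $Var[X]\leq1$, and $\Prob[X>z]\leq B(z)\leq e^{-z^2/2}$ for all $z>0$.
\end{enumerate}
\end{theorem}

Each point implies the point with the same number in \cite[Theorem 1.3]{V}. There, Point 1 has the constant $K_u\simeq0.21367$. Point 2 assumes a moment of order $c>2$ and has $(c-2)/c$ in place of $1$. Point 3 assumes $c'<1$ and has $1+2c'$ in place of $1+c'$. Points 4 and 5 give only the last bound in each chain, and the variance bound is $(\pi/2)^2$.

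\begin{remark}
Two details of the statement in \cite{V} need care. First, its Point 3 must be read for centered $X$, which is the setting of Section 4 of that article; Remark \ref{center} shows that it is false otherwise. For the other points, centering is no restriction, since adding a constant to $X$ changes neither $DX$ nor $G$. Second, the closed form printed for $K_u$ has a stray factor $2$. The value $0.21367$, and the proof given there, correspond to $K_u=\pi^{-2}\big(\sqrt{1+2\sqrt{2\pi}}-1\big)^2$.
\end{remark}

Section \ref{PRELIM} lists the textbook facts we use. Section \ref{TOOLS} introduces the test function and states two standard lemmas. Section \ref{MAIN} proves the identity, Theorem \ref{main}, and \cite[Theorem 4.1]{V}. The Appendix proves the two lemmas and gives two examples. We do not revisit the non-Gaussian comparisons or the polymer application of \cite{V}.

\section{Preliminaries: Wiener chaos and Malliavin calculus}\label{PRELIM}

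Let $W$ be an isonormal Gaussian process over a separable Hilbert space $H$, let $D$ be the Malliavin derivative, and let $\mathbf{D}^{1,2}$ be its domain in $L^2(\Omega)$. Write $X_n$ for the projection of $X$ on the $n$th Wiener chaos, so that $-L^{-1}X:=\sum_{n\geq1}X_n/n$. We use three facts from \cite[Sections 1.2 and 1.4]{N}.

\begin{enumerate}
\item[(a)] For $X,Y\in\mathbf{D}^{1,2}$, we have $DX=\sum_{n\geq1}DX_n$, where $DX_n$ lies in the $H$-valued chaos of order $n-1$, and $\E\langle DX;DY\rangle=\sum_{n\geq1}n\,\E[X_nY_n]$.
\item[(b)] If $X\in\mathbf{D}^{1,2}$ and $h$ is $C^1$ with bounded derivative, then $h(X)\in\mathbf{D}^{1,2}$ and $Dh(X)=h'(X)DX$.
\item[(c)] (Mehler's formula.) The operator $P_t$ which multiplies the $n$th chaos by $e^{-nt}$ is given by $P_tU=\E'[U(e^{-t}W+\sqrt{1-e^{-2t}}\,W')]$. Here $U$ is a square-integrable functional with values in $\mathbf{R}$ or $H$, and $\E'$ averages over an independent copy $W'$ of $W$.
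\end{enumerate}

By (a) and the Cauchy--Schwarz inequality, $G$ is integrable. Replacing $X$ by $-X$ leaves $G$ unchanged.

\section{Tools: the Mills ratio and Malliavin derivatives}\label{TOOLS}

\subsection{The Mills ratio}

Define
\[
\psi(x):=\frac{\Phi(x)}{\varphi(x)}=\int_0^\infty e^{xt-t^2/2}\,dt .
\]
The integral shows that all derivatives of $\psi$ are positive. The quotient gives
\begin{equation}\label{ode}
\psi'(x)=1+x\psi(x),\qquad\psi''(x)=x+(1+x^2)\psi(x).
\end{equation}
In particular $B(z)=1/(1+z\psi(z))$. For $z>0$, the inequalities $\psi'(-z)>0$ and $\psi''(-z)>0$ are the classical Mills bounds
\begin{equation}\label{mills}
\bPhi(z)<\frac{\varphi(z)}{z}<\Big(1+\frac1{z^2}\Big)\bPhi(z).
\end{equation}

\begin{lemma}\label{lemB}
For $z>0$, we have $\bPhi(z)\leq B(z)\leq\min\{(1+z^{-2})\bPhi(z),\,e^{-z^2/2}\}$.
\end{lemma}

\begin{proof}
The denominator of $B(z)$ equals $\E[\max(Z,z)]$. It is therefore at least $z$, and at least $\E[\max(Z,0)]=\varphi(0)$. With (\ref{mills}), this gives both upper bounds. For the lower bound, (\ref{mills}) gives $\bPhi\,(\varphi+z\Phi)\leq\bPhi\varphi+\varphi\Phi=\varphi$.
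\end{proof}

\subsection{Malliavin derivative tools}

The first lemma is the formula of Nourdin and Peccati \cite{NP}. Using left derivatives lets us state it without assuming a density. The second is a well-known consequence of Mehler's formula. Both are proved in the Appendix.

\begin{lemma}\label{ibp}
Let $X\in\mathbf{D}^{1,2}$ be centered. Let $h$ be a Lipschitz function with a left derivative $h'$ at every point. Then $\E[Xh(X)]=\E[Gh'(X)]$.
\end{lemma}

\begin{lemma}\label{mehler}
If $X\in\mathbf{D}^{1,2}$ and $\|DX\|\leq1$ almost surely, then $G\leq1$ almost surely.
\end{lemma}

\section{Main results}\label{MAIN}

Throughout this section $X\in\mathbf{D}^{1,2}$ is centered, and
\[
S(z):=\Prob[X>z],\qquad m(z):=\E[X\one_{X>z}]=zS(z)+\int_z^\infty S(x)\,dx .
\]

\subsection{The identity}

For $X=Z$ we have $S=\bPhi$ and $m=\varphi$, so that $S+\psi m=1$. In general, a comparison of $G$ with $1$ tells us on which side of $1$ this sum lies.

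\begin{theorem}\label{key}
For every $z\in\mathbf{R}$,
\begin{equation}\label{identity}
S(z)+\psi(z)m(z)=1+\E\big[(G-1)\psi'(X)\one_{X\leq z}\big].
\end{equation}
In particular, $S+\psi m\geq1$ if $G\geq1$, and $S+\psi m\leq1$ if $G\leq1$.
\end{theorem}

To bound $S$, it only remains to compare $m(z)$ with $zS(z)$, or with $\varphi(z)$. This is how Theorem \ref{main} is proved.

The upper bound in \cite[Theorem 4.1]{V} is contained in Point 4 of Theorem \ref{main}. The lower bound there is not needed for our proof, but it also follows from (\ref{identity}).

\begin{corollary}\label{cor}
If $G\geq1$ almost surely, then $m\geq\varphi$ on $\mathbf{R}$, and for all $z>0$,
\[
S(z)\geq\frac{z^2}{1+z^2}\,S(z)\geq\bPhi(z)-\frac1{1+z^2}\int_z^\infty2xS(x)\,dx .
\]
\end{corollary}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{key}]
Let $h(x):=\psi(\min(x,z))$. Its left derivative is $\psi'(x)\one_{x\leq z}$, which is bounded because $\psi'$ is positive and increasing. By Lemma \ref{ibp},
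\[
\E[X\psi(X)\one_{X\leq z}]+\psi(z)m(z)=\E[G\psi'(X)\one_{X\leq z}].
\]
Substituting $X\psi(X)=\psi'(X)-1$ from (\ref{ode}) gives (\ref{identity}). The last assertion holds because $\psi'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Point 1.} Lemma \ref{ibp} with $h(x)=x$ gives $Var[X]=\E[G]\geq1$.

\emph{Point 2.} Let $z>0$, and suppose that $S\leq\theta\bPhi$ on $[z,\infty)$. Then
\[
m(z)\leq\theta\Big(z\bPhi(z)+\int_z^\infty\bPhi(x)\,dx\Big)=\theta\varphi(z).
\]
By Theorem \ref{key}, $1\leq\theta\,(\bPhi(z)+\psi(z)\varphi(z))=\theta$. Hence $\sup_{x\geq z}S(x)/\bPhi(x)\geq1$ for every $z>0$.

\emph{Point 3.} Let $z\geq z_0$. Lemma \ref{ibp} with $h(x)=1-z/\max(x,z)$ gives
\[
m(z)-zS(z)=z\,\E\big[GX^{-2}\one_{X>z}\big]\leq c'zS(z).
\]
So $m(z)\leq(1+c')zS(z)$, and Theorem \ref{key} gives $1\leq(1+c')(1+z\psi(z))S(z)$. This says that $S(z)\geq B(z)/(1+c')$. Now use Lemma \ref{lemB}.

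\emph{Point 4.} Since $m(z)\geq zS(z)$, Theorem \ref{key} gives $(1+z\psi(z))S(z)\leq1$. This says that $S(z)\leq B(z)$. Now use Lemma \ref{lemB}.

\emph{Point 5.} By Lemma \ref{mehler}, $G\leq1$. Hence $Var[X]=\E[G]\leq1$, and the tail bound follows from Point 4 and Lemma \ref{lemB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{key} to $-X$ at the level $-y$. Since $X$ is centered, we get $\Prob[X<y]+\psi(-y)\E[X\one_{X\geq y}]\geq1$. Letting $y\downarrow z$ gives $\psi(-z)m(z)\geq S(z)$. Add this to $\psi(z)m(z)\geq1-S(z)$. Since $\psi(z)+\psi(-z)=1/\varphi(z)$, the result is $m(z)\geq\varphi(z)$. For $z>0$, Fubini's theorem and (\ref{mills}) now give
\begin{align*}
z^2S(z)+\int_z^\infty2xS(x)\,dx&=\E[X^2\one_{X>z}]=zm(z)+\int_z^\infty m(x)\,dx\\
&\geq z\varphi(z)+\bPhi(z)\geq(1+z^2)\bPhi(z).
\end{align*}
Dividing by $1+z^2$ finishes the proof.
\end{proof}

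\section{Appendix}

\begin{proof}[Proof of Lemma \ref{ibp}]
For $Y\in\mathbf{D}^{1,2}$, fact (a) gives
\[
\E\langle DY;-DL^{-1}X\rangle=\sum_{n\geq1}\E[X_nY_n]=\E[XY].
\]
If $h$ is $C^1$, take $Y=h(X)$ and use (b). In general, apply the $C^1$ case to $h_\varepsilon(x):=\varepsilon^{-1}\int_{x-\varepsilon}^xh(y)\,dy$. As $\varepsilon\downarrow0$, $h_\varepsilon$ tends to $h$ uniformly, and $h_\varepsilon'(x)=(h(x)-h(x-\varepsilon))/\varepsilon$ tends to $h'(x)$ boundedly at every point. Dominated convergence concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mehler}]
By (a), $P_tDX_n=e^{-(n-1)t}DX_n$, so
\begin{equation}\label{rep}
-DL^{-1}X=\sum_{n\geq1}\frac1nDX_n=\int_0^\infty e^{-t}P_tDX\,dt .
\end{equation}
By (c), $\|P_tDX\|\leq P_t\|DX\|\leq1$. Thus $G\leq\|DX\|\,\|DL^{-1}X\|\leq1$.
\end{proof}

We close with two examples, which are not used in the proofs above. Take $Z=W(e)$ with $\|e\|=1$, and $X=f(Z)$ with $f$ Lipschitz and piecewise $C^1$. Then $DX=f'(Z)e$, and (\ref{rep}) gives
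\begin{equation}\label{onedim}
G=f'(Z)u(Z),\qquad u(x):=\int_0^\infty e^{-t}\,\E\big[f'(e^{-t}x+\sqrt{1-e^{-2t}}\,Z)\big]\,dt .
\end{equation}

\begin{remark}[Point 3 requires centering]\label{center}\upshape
Let $\eta(x):=\min(\max(x-a,0),1)$ and $f(x):=x+M\eta(x)-K$, with $M>0$. Since $f'\geq1$, we have $G\geq1$. By dominated convergence, $u(x)\to1$ as $x\to\infty$, so $G\leq2$ on $\{Z\geq b\}$ for some $b>a+1$. Choose $K$ so that $f(b)=2$. Then $G\leq X^2/2$ on $\{X\geq2\}$, so the hypotheses of Point 3, apart from centering, hold with $c'=1/2$ and $z_0=2$. However,
\[
\Prob[X-\E X>3]\leq\bPhi(a)+\bPhi\big(3+M\,\E[\eta(Z)]\big),
\]
and this is as small as we like if we take $a$ large and then $M$ large.
\end{remark}

\begin{remark}[The bound $B$ in Point 4 is optimal]\upshape
Fix $z>0$ and let $\kappa:=\Phi(z)+\varphi(z)/z$, which exceeds $1$ by (\ref{mills}). Define $a$ by $\kappa\Phi(a)=\Phi(z)$, and let $f(x):=\Phi^{-1}(\kappa\Phi(\min(x,a)))$. For $x<a$ we have $x\leq f(x)\leq z$, so
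\[
f'(x)=\frac{\kappa\varphi(x)}{\varphi(f(x))}\leq\frac{\kappa\varphi(x)}{\min(\varphi(x),\varphi(z))}\leq\frac{\kappa\varphi(0)}{\varphi(z)},
\]
and $f$ is Lipschitz. The variable $X=f(Z)$ has density $\varphi/\kappa$ on $(-\infty,z)$ and an atom of mass $B(z)$ at $z$. It is therefore centered.

By (\ref{onedim}), $G$ vanishes on $\{X=z\}$, and is a function of $X$ on $\{X<z\}$, where $f$ is injective. If $h$ is $C^1$ with compact support in $(-\infty,z)$, or more generally if $h'$ has compact support there and $h(z)=0$, then Gaussian integration by parts gives $\E[Xh(X)]=\E[h'(X)]$. Comparing with Lemma \ref{ibp}, we find $G=\one_{X<z}\leq1$. Finally, $\Prob[X>y]\geq B(z)$ whenever $0<y<z$. Letting $z\downarrow y$ shows that $B(y)$ cannot be replaced by any smaller number.
\end{remark}

\end{document}
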